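# A short proof that a (t,s)-burst can be corrected with log n + O(1) redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Lu, Zhang and Ge constructed $q$-ary codes with redundancy $\log n+O(1)$ that correct the replacement of $t$ consecutive symbols by $s$ arbitrary symbols. We give a short, self-contained proof of their theorem for all $q,t,s$. For $t\ne s$, we lift a word to a nondecreasing integer sequence and record its last term, its sum and its histogram, each modulo a suitable number. One lemma shows that this suffices. The same lemma also gives a short proof of a recent extension due to Ye and Ge.

## 1. Introduction

Let $\Sigma_q=\{0,\dots,q-1\}$. A *$(t,s)$-burst* replaces $t$ consecutive symbols of a word by $s$ arbitrary symbols. Two words of $\Sigma_q^n$ are *confusable* if some word arises from each of them by a $(t,s)$-burst. A code $\mathcal C\subseteq\Sigma_q^n$ *corrects a $(t,s)$-burst* if no two distinct codewords are confusable. Its *redundancy* is $\log(q^n/|\mathcal C|)$, with logarithms to base 2.

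**Theorem 1** (Sun, Lu, Zhang and Ge [1, Theorems 6 and 9]). *Fix $q\ge2$ and $t,s\ge0$. There is an explicit checksum $h$ on $\Sigma_q^n$, taking $O_{q,t,s}(n)$ values, such that confusable words with the same checksum are equal. Hence every class $\{x:h(x)=a\}$ corrects a $(t,s)$-burst, and the largest class has redundancy at most $\log n+O_{q,t,s}(1)$.*

For $t+s>0$ this is optimal up to the additive constant.

**Previous work.** Earlier results with this redundancy include a single deletion (Levenshtein [3], Tenengolts [4]), binary substitution bursts (Fire [5]), and binary $(2,1)$- and $(3,1)$-bursts (Schoeny et al. [6], Lu and Zhang [7]).

The difficult case is $t\ne s$. The proof in [1] has four stages:

1. Group symbols into blocks, reducing to $s=t-1$.
2. Construct a binary code from five families of congruences, and verify it by extremal estimates in four cases.
3. Pass to larger alphabets using Tenengolts's signature, a localization lemma for maximal monotone segments, and three more families of congruences.
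4. Deduce the case $t<s$ from an equivalence proved in [7].

Ye and Ge [2] have since obtained redundancy $\log n+O(1)$ with a single code for all bursts of bounded size with $t\neq s$.

**What is new.** The contribution is the proof. We keep stage 1 and replace stages 2–4 by Lemma 2 below. The lemma treats all alphabets at once and needs no case analysis. For $t=s$ we use a $t$-row version of the two-row code of [1], which removes a reduction. Sections 2 and 3 contain the whole proof of Theorem 1 and use no outside results.

The later sections are supplements. Section 4 recovers the lower bound, the bounded-window codes and the explicit $t=s$ constant of [1]. It also gives a variant whose additive constant is polynomial in $t$, $s$ and $\log q$, whereas the constant in [1] grows at least like $q^{|t-s|}$. Section 5 derives the theorem of Ye and Ge from Lemma 2.

**Sources of the ideas.** Our lift is the accumulated differential sequence (see [9]), and its sum is in essence the differential Varshamov–Tenengolts check of Nguyen, Cai and Siegel [8]. Ye, Sun and Ge [10] use checks like our first two to locate a burst approximately, and then invoke the codes of [1] to finish. Recovering a monotone segment from its symbol counts is an idea used in [4] and [1].

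Our observation is that the error need not be located in position. The first two checks confine it to a bounded range of *heights* of the lift, and a histogram of constant size then corrects it.

## 2. The lifting lemma

The *lift* of $X\in\Sigma_Q^m$ is the sequence $F_1\le\dots\le F_m$ defined by

$$F_0=0,\qquad F_p=\text{the least integer}\ \ge F_{p-1}\ \text{congruent to }X_p \text{ modulo } Q .$$

For example, with $Q=4$ the word $1,3,3,0,2,1$ lifts to $1,3,3,4,6,9$. The lift determines $X$. Each increment $F_p-F_{p-1}$ lies in $[0,Q)$ and depends only on $X_{p-1}$ and $X_p$, where $X_0=0$.

Fix $k\ge1$ and put $B=(k+3)Q$. The checksum $H(X)$ consists of:

- **(H1)** the last term $F_m$, modulo $B$;
- **(H2)** the sum $F_1+\dots+F_m$, modulo $Bm$;
- **(H3)** for each residue class modulo $B^2$, the number of terms of $F_1,\dots,F_m$ in that class, modulo $B^2$.

It takes at most $B^{2B^2+2}\,m=O_{Q,k}(m)$ values.

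Let $d\ge1$. Two words $X,Y$ of length $m$ form a *$(d,k)$-pair* if $\{1,\dots,m\}$ can be cut into consecutive, possibly empty, intervals $L,E_1,M,E_2,R$ such that

$$Y_p=X_p\ \text{ on }L\cup R,\qquad Y_p=X_{p-d}\ \text{ on }M,\qquad |E_1|+|E_2|\le k .$$

Here it is understood that $p>d$ on $M$.

**Lemma 2.** *Let $X,Y\in\Sigma_Q^m$ form a $(d,k)$-pair. Suppose that the lift $F$ of $X$ satisfies $F_p-F_{p-d}<Q$ on $M$, which is automatic for $d=1$. If $H(X)=H(Y)$, then $X=Y$.*

**Proof.** Let $G$ be the lift of $Y$. Put $D_p=F_p-G_p$ and $E=E_1\cup E_2$.

*Step 1: the shape of $D$.* Two lifts have the same increments along a common substring. So $D$ is zero on $L$ and constant on $R$. For the same reason $F_{p-d}-G_p$ is constant on $M$, and this constant is a multiple of $Q$, say $cQ$. Thus

$$D_p=cQ+(F_p-F_{p-d})\in[cQ,\;cQ+Q)\qquad(p\in M).$$

This has two consequences:

- (a) $D$ does not take both positive and negative values on $M$.
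- (b) If $p\in M$ and $D_p=0$, then $F_p=F_{p-d}$, and so $F_p=F_{p-1}$.

Starting from $D_0=0$, the value of $D$ changes by less than $Q$ at each position of $E$, on entering $M$, within all of $M$, and on entering $R$. Hence $|D_p|<(k+3)Q=B$ for every $p$.

*Step 2: the lifts differ in few places.* By this bound, (H1) gives $D_m=0$, so $D$ is zero on $R$. Likewise (H2) gives $\sum_pD_p=0$. By (a),

$$\sum_{p\in M}|D_p|=\Big|\sum_{p\in M}D_p\Big|=\Big|\sum_{p\in E}D_p\Big|\le k(B-1).$$

So the set $S=E\cup\{p\in M:D_p\ne0\}$ has at most $kB<B^2$ elements, and $F=G$ outside $S$.

*Step 3: they differ only in a short range of heights.* By (b), within the interval $E_1\cup M\cup E_2$ the sequence $F$ rises only at positions of $S$, each time by less than $Q$. Since $|D_p|<B$, any two of the numbers $F_p,G_p$ with $p\in S$ differ by less than $kBQ+2B<B^2$. Distinct numbers among them therefore have distinct residues modulo $B^2$.

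Now cancel the positions outside $S$ from (H3). The remaining counts are less than $B^2$, so they agree exactly. Hence $(F_p)_{p\in S}$ and $(G_p)_{p\in S}$ contain the same numbers with the same multiplicities. Both lists are nondecreasing, so they are equal. Thus $F=G$ and $X=Y$. ∎

## 3. Proof of Theorem 1

There is nothing to prove if $t=s=0$. Otherwise, suppose that $z$ arises from $x$ by replacing the positions $(i,i+t]$, and from $y$ by replacing the positions $(j,j+t]$, where $i\le j$. In each case we define $h$ and show that $h(x)=h(y)$ implies $x=y$.

### The case $t\ne s$

Put $d=|t-s|$, $Q=q^d$, $m=\lceil n/d\rceil$ and $k=t+s+2$. Pad $x$ with zeros to length $dm$, and read each of its $m$ blocks of length $d$ as a number in base $q$. This gives $X\in\Sigma_Q^m$. Define $h(x)=H(X)$, which takes $O(n)$ values.

The words $x$ and $y$ agree outside $(i,j+t]$, and

$$y_p=z_p=x_{p+t-s}\qquad(i+s<p\le j).$$

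So inside $(i,j+t]$, one word is the other shifted by $d$ along an interval of length at least $j-i-s$. That is, $x$ and $y$, in one order or the other, form a $(d,t+s)$-pair. Padding only lengthens its interval $R$.

A block that is not contained in one of $L,M,R$ contains a position of $E_1\cup E_2$, or the last position of $L$ or of $M$. There are at most $t+s+2=k$ such blocks. A shift by $d$ symbols is a shift by one block, so the two block words form a $(1,k)$-pair. By Lemma 2, $h(x)=h(y)$ implies $x=y$.

### The case $t=s\ge1$

Put $b=2q-1$, $m=\lceil n/t\rceil$ and $N=1+(m-1)(b^t-1)/2$. Pad $x$ with zeros and write it column by column in an array $x(r,p)$, with $0\le r<t$ and $0\le p<m$. Let $h(x)$ consist of the $t$ row sums modulo $b$, together with the residue modulo $N$ of

$$V(x)=\sum_{r,p}b^r\,p\;x(r,p).$$

This takes at most $b^tN=O(n)$ values.

Suppose that $h(x)=h(y)$. Each burst covers one cell in each row. In row $r$, let the cell for $y$ lie $g_r$ columns to the right of the cell for $x$. Each $g_r$ is $\lfloor (j-i)/t\rfloor$ or $\lceil (j-i)/t\rceil$.

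The entries of $x-z$ and of $y-z$ in these respective cells have absolute value at most $q-1$. By the row sums they are congruent modulo $b$, so they have a common value $e_r$. Therefore

$$V(y)-V(x)=\sum_r b^re_rg_r .$$

This multiple of $N$ has absolute value at most $(m-1)(b^t-1)/2<N$, so it is zero.

If $x\ne y$, then $e_rg_r\ne0$ for some $r$. Take the largest such $r$. Every $g_u$ is at most $g_r+1\le2g_r$, so

$$\Big|\sum_{u<r}b^ue_ug_u\Big|\le 2g_r(q-1)\frac{b^r-1}{b-1}=g_r(b^r-1)<|b^re_rg_r| .$$

Then the sum is not zero, a contradiction. This completes the proof of Theorem 1. ∎

## 4. Supplements

### 4.1 Optimality

We include the standard packing argument (compare [1, 6, 7]). Assume $n>t$.

Suppose first that $s\ge1$. For each $0\le i<n-t$, replace the positions $(i,i+t]$ of $x$ by a word of length $s$ whose first symbol is not $x_{i+1}$. The result first differs from $x$ at position $i+1$, so these $n-t$ results are distinct. Hence $|\mathcal C|(n-t)\le q^{n-t+s}$, and the redundancy is at least $\log n-O(1)$.

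For $s=0<t$, it is enough to show that a code correcting a $(t,0)$-burst also corrects a $(0,t)$-burst. Suppose that $x$ and $y$ each arise from $z$ by deleting an interval of length $t$. If the two intervals are disjoint, delete both from $z$. Otherwise delete an interval of length $2t$ containing both. The resulting word arises from each of $x$ and $y$ by a $(t,0)$-burst.

### 4.2 Bursts in a known window

Several applications in [1] use *$P$-bounded* codes, whose decoder is told an interval of length $P$ containing the burst. In Section 3 this means $j+t-i\le P$.

For $t\ne s$, check (H1) then shows that $D$ vanishes outside at most $P+1$ blocks. So the modulus $B(P+1)$ suffices in (H2). For $t=s$ we have $g_r\le P$, so $P$ may replace $m-1$ in the definition of $N$. In both cases the checksum takes $O(P)$ values and the redundancy is $\log P+O(1)$. This includes [1, Corollary 3].

### 4.3 The additive constants

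**Equal lengths.** Since $m-1\le(n-1)/t$ and $b^t\ge2t$, we have $N\le nb^t/(2t)$. The redundancy is therefore at most

$$\log n+2t\log(2q-1)-\log(2t).$$

For $t\ge2$ this is below the bound $\log n+4(t-1)\log q+2-\log(t-1)$ of [1, Theorem 6]. Indeed, $b<2q$ and $b\le\frac34q^2$ give

$$\frac{b^{2t}/(2t)}{4q^{4t-4}/(t-1)}<\frac{2(t-1)}{t}\Big(\frac9{16}\Big)^{t-2}\le1 .$$

**Unequal lengths.** Here [1] states its constant only as $O(1)$. We chose (H3) for simplicity, and it gives a larger constant than the construction of [1]. It can be replaced by a cheaper check:

- **(H3′)** the power sums $\sum_pF_p^{\,u}$ modulo $B^{2k+4}$, for $2\le u\le k+1$.

Only the last paragraph of the proof of Lemma 2 changes. We use a sign-change argument of the kind found in [11].

Suppose that $D\ne0$, and let $a$ be the least of the numbers $F_p,G_p$ with $p\in S$. For $1\le u\le k+1$, the integer

$$\sum_{p\in S}\big[(F_p-a)^u-(G_p-a)^u\big]$$

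is divisible by $B^{2k+4}$, by Step 2, (H3′) and the binomial theorem. Its absolute value is less than $B^2\cdot B^{2u}\le B^{2k+4}$, so it is zero. Consequently $\sum_p\int_{G_p}^{F_p}\psi=0$ for every real polynomial $\psi$ of degree at most $k$.

By (a), the nonzero terms of $D$ form at most $k+1$ consecutive groups of alternating sign. If $p<p'$ and $D_pD_{p'}<0$, monotonicity gives $\max(F_p,G_p)\le\min(F_{p'},G_{p'})$. So some point separates the intervals of integration of each group from those of the next. Let $\psi$ be the monic polynomial with simple roots at exactly these points. The integrals with $D_p\neq0$ are then all nonzero and of the same sign, a contradiction.

With (H3′) the checksum takes at most $B^{2(k+1)^2}m$ values. The redundancy for $t\ne s$ is thus at most

$$\log n+2(t+s+3)^2\big(|t-s|\log q+\log(t+s+5)\big).$$

### 4.4 Decoding

The decoder tests the at most $(n+1)q^t$ ways of undoing a burst. For $t\ne s$, the lift of a candidate consists of a prefix of the lift of the received block word, $O(1)$ new terms, and a translate of a suffix. With tables of prefix sums and prefix histograms, each test of (H1)–(H3) takes $O(1)$ arithmetic operations. For $t=s$ the same holds because the checks are linear. So decoding takes $O(n)$ arithmetic operations.

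## 5. All unequal lengths at once

**Theorem 3** (Ye and Ge [2]). *Fix $q\ge2$ and $\ell\ge1$. There is a code of redundancy $\log n+O_{q,\ell}(1)$ that corrects any one $(t,s)$-burst with $t,s\le\ell$ and $t\ne s$, without knowing $t$ and $s$.*

We replace blocks by a local recoding in which every run has length at least $\ell$. Choosing markers by a local rule is a standard device, as in Krieger's marker lemma [12], and we claim no novelty for it.

**Proof.** Suppose that $z$ arises from $x$ and from $y$ by such bursts. Both bursts change the length by the same amount. Extending the shorter one over unchanged symbols, we may assume that they have the same parameters. As in Section 3, $x$ and $y$ in some order form a $(d,2\ell)$-pair with $1\le d\le\ell$.

*Markers.* Extend $x$ by zeros in both directions and put $K=(2\ell)!$. Call $p$ a *break* if $x_p\ne x_{p-K}$, and call $x_{p-K}\cdots x_p$ its *window*. Two breaks $p<p'$ at distance at most $2\ell$ have different windows. Otherwise $x_{p-K}\cdots x_{p'}$ would have period $p'-p$, which divides $K$, and this would give $x_p=x_{p-K}$.

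Call a break a *marker* if its window is lexicographically larger than that of every other break within distance $2\ell$. Markers are more than $2\ell$ apart. From a break that is not a marker, we can move at most $2\ell$ positions to a break with a larger window. So every break is within distance $\rho=2\ell q^{K+1}$ of a marker.

*Recoding.* Put $Q=q^{2\rho+1}+1$. For each marker $p$, encode $x_{p-\rho}\cdots x_{p+\rho}$ as a nonzero symbol of $\Sigma_Q$, and write this symbol in $X_p,\dots,X_{p+\ell-1}$. Set all other symbols of $X$ to zero. The recoding has three properties.

1. $X$ determines $x$. Symbols within distance $\rho$ of a marker can be read from $X$. Every other symbol satisfies $x_p=x_{p-K}$, so it can be filled in from left to right.
2. $X_p$ is a fixed function of $x_{p-w}\cdots x_{p+w}$, where $w=\rho+\ell$, and $X$ vanishes outside $[1-w,n+w]$. Regard $X$ as a word of length $n+2w$, and define $Y$ from $y$ in the same way. Widening $E_1$ and $E_2$ by $w$ on each side shows that $X,Y$ form a $(d,2\ell+4w)$-pair.
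3. Changes of symbol in $X$ are at least $\ell$ positions apart. So for $p\in M$, the difference $F_p-F_{p-d}$ contains at most one nonzero increment, and is less than $Q$.

Take $k=2\ell+4w$. By Lemma 2, $H(X)=H(Y)$ implies $x=y$. The checksum $x\mapsto H(X)$ does not depend on $d$ and takes $O_{q,\ell}(n)$ values. Its largest class is the required code. ∎
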